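\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[top=3.5cm, bottom=3.5cm, left=3.5cm, right=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P^\infty}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\MS}{M\mathrm{String}}
\newcommand{\BS}{B\mathrm{String}}
\newcommand{\OS}{\Omega^{\mathrm{String}}}
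\newcommand{\tmf}{\mathit{tmf}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wit}{Wit}

\begin{document}

\title{Bundle gerbes and string bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the bordism class of a string manifold changes when its string structure is twisted by a bundle gerbe. We show that, in every dimension, twisting accounts for the kernel of the map from string bordism to spin bordism up to a factor of two. For the Witten genus with values in topological modular forms we obtain a complete answer: the changes produced by twisting are exactly the elements of the kernel of $\pi_*\tmf\to\pi_*KO[[q]]$. Thus the part of this genus which is independent of the string structure is precisely the part given by indices of twisted Dirac operators. In both results it is enough to use pullbacks of the basic bundle gerbe on a unitary group.
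\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

String structures first appeared in the work of Killingback \cite{Kil} on the anomalies of two-dimensional sigma models. Bundle gerbes \cite{Mur} give a concrete way to describe them. Waldorf \cite{Wal} identified a string structure on a spin manifold $N$ with a trivialisation of its Chern--Simons bundle 2-gerbe. Murray, Roberts, Stevenson and Vozzo \cite{MRSV} showed that such a trivialisation gives a bundle gerbe on the frame bundle which is equivariant for the String 2-group. Any two string structures on $N$ differ by a bundle gerbe on $N$ itself, so a string manifold is a spin manifold together with a choice which is measured by gerbes.

Much of the interest in string structures comes from their invariants. The universal additive one is the class in the string bordism ring $\OS_*$. The most important is the Witten genus, which Ando, Hopkins and Rezk \cite{AHR} refined to a ring homomorphism
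\[
\sigma\colon \OS_*\longrightarrow \pi_*\tmf
\]
with values in topological modular forms. Both rings contain a great deal of torsion that has no counterpart in spin bordism. In dimension three this torsion is explained by gerbes: twisting the bounding string structure on $S^3$ by the powers of the basic bundle gerbe gives every element of $\OS_3=\pi_3\tmf=\ZZ/24$. Redden \cite{Red} used this example to discuss the relation between $\sigma$ and positive Ricci curvature. Bunke and Naumann \cite{BN} constructed secondary invariants which can distinguish string structures in dimensions $4k-1$.

The question we consider is how much of $\OS_*$, and how much of $\sigma$, is due to the gerbe in an arbitrary dimension.

\subsection{Twisting and bordism}

Let $I_n\subset\OS_n$ be the group of differences $[N,\fs\cdot\cG]-[N,\fs]$, where $(N,\fs)$ is a closed string $n$-manifold and $\cG$ is a bundle gerbe on $N$. Twisting leaves the spin structure alone, so $I_n$ lies in the kernel $K_n$ of $\OS_n\to\Omega^{\mathrm{Spin}}_n$. There is no formal reason for a converse. A spin bordism between two string manifolds has an obstruction class in degree four, and this class need not come from a gerbe on any hypersurface. Nevertheless we prove in Theorem \ref{thm:bordism} that
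\[
2K_n\subset I_n\subset K_n\qquad\text{for all } n .
\]
So if two string manifolds are spin bordant, then their doubled bordism classes are represented by two string structures on a single spin manifold.

There are two classical results of the same kind. The kernel of $\Omega_*^{\mathrm{Spin}}\to\Omega_*^{SO}$ is generated by the non-bounding circle \cite{ABP2}, and hence by changes of spin structure. Ray \cite{Ray} deduced from the Kahn--Priddy theorem \cite{KP} that the $2$-primary stable stems are obtained by reframing boundaries. The $3$-primary part of Theorem \ref{thm:bordism} can also be deduced from the work of Hovey and Ravenel \cite{HR}; the main difficulty is at the prime $2$. We have not been able to decide whether the factor of two can be removed.

\subsection{The Witten genus}

For the Witten genus we obtain an exact answer. The $q$-expansion of $\sigma(N,\fs)$ lies in $\pi_nKO[[q]]$. Its coefficients are indices of twisted Dirac operators, so it depends only on the spin manifold $N$. Write $A_n$ for the kernel of $\pi_n\tmf\to\pi_nKO[[q]]$. This is the secondary part of $\tmf$. It contains $\nu$, $\epsilon$, $\kappa$, $\bar\kappa$ and all the $v_2$-periodic torsion families. We prove in Theorem \ref{thm:tmf} that
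\[
\sigma(I_n)=A_n\qquad\text{for all } n .
\]
Hence a homomorphism out of $\pi_n\tmf$ gives an invariant that is independent of the string structure if and only if it factors through the $q$-expansion.

The gerbes needed for both theorems are of the simplest kind. They live on products $S^1\times X$, their Dixmier--Douady classes are cup products, and they are pulled back from the basic bundle gerbe on a unitary group studied in \cite{MurSte, MRSV}.

The construction which produces these gerbes is a form of the Jacobi orientation of Ando, French and Ganter \cite{AFG}. After passing to topological modular forms it becomes the topological elliptic genus of Lin and Yamashita \cite{LY} (see also \cite{BY}), whose target was computed in \cite{BM, Tom}. Those works concern the circle transfer on the $\tmf$-homology of $\CP$ and its periodic version. To obtain manifolds we have to stay in string bordism. There the residue theorem for elliptic functions is not available, and an error term appears which has to be controlled.

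\subsection{Summary}

Section \ref{sec:background} reviews the twisting of string structures and its relation to the circle transfer, and lists the results we quote. In Section \ref{sec:twists} we give two criteria for a string bordism class to be a twist, in terms of its images in the $SU$-bordism and the complex bordism of the spectrum $\MS$. In Section \ref{sec:bordism} we show that the torsion in $MU_*(\MS)$ is detected in mod $2$ homology, and deduce Theorem \ref{thm:bordism}. Section \ref{sec:tmf} treats the Witten genus. The calculation with Milnor primitives used in Section \ref{sec:bordism} is carried out in Appendix \ref{app}.

\section{Background on string structures and bundle gerbes}\label{sec:background}

\subsection{Twisting}

The isomorphism classes of string structures on a spin manifold $N$, if there are any, form a torsor for the group $H^3(N,\ZZ)$ of stable isomorphism classes of bundle gerbes \cite{Wal}. We write the action as $\fs\mapsto\fs\cdot\cG$.

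\begin{definition}
A \emph{twist} is a class in $\OS_n=\pi_n\MS$ of the form $[N,\fs\cdot\cG]-[N,\fs]$, with $N$ closed and not necessarily connected. The set of twists is denoted $I_n$.
\end{definition}

Taking disjoint unions and products shows that $I_*$ is an ideal in $\OS_*$.

A map $g\colon N\to U$ to the stable unitary group is an automorphism of a trivial summand of the stable normal bundle. It therefore changes $\fs$ into another string structure $\fs\cdot g$. The homomorphism $\OS_n(U)\to\OS_n$ which sends $(N,\fs,g)$ to $[N,\fs\cdot g]-[N,\fs]$ is induced by the stable $J$-map $J\colon\Sigma^\infty U\to\Sph$, where $\Sph$ is the sphere spectrum.

If $g$ takes values in $SU$ then the spin structure is unchanged. The map $SU\to\mathrm{Spin}$ is an isomorphism on $\pi_3$, so in this case $\fs\cdot g=\fs\cdot g^*\cB$. Here $\cB$ is the basic bundle gerbe, with a suitable choice of sign.

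\subsection{The circle transfer}

Let $L$ be the hyperplane bundle on $\CP$ and consider the Thom spectrum $P^+=(\CP)^{1-L}$, where integers denote trivial complex bundles. It has one cell in each dimension $0,2,4,\dots$, and there is a cofibre sequence
\begin{equation}\label{eq:cofibre}
\Sigma\CP_+\xrightarrow{\ \tr\ }\Sph\longrightarrow P^+\longrightarrow\Sigma^2\CP_+
\end{equation}
in which $\tr$ is the circle transfer \cite{Mil}. Up to sign, $\tr$ is the composite of $J$ with the complex reflection map $\Sigma\CP_+\to U$, which sends $(z,\ell)$ to multiplication by $z\in S^1$ on the line $\ell$ \cite{Muk}.

Stably $\CP_+=\Sph\vee C$, where $C$ is the fibre of the collapse map $\CP_+\to\Sph$. On $\Sigma\Sph$ the transfer is the Hopf map $\eta$. Let $P$ be the cofibre of the transfer on $\Sigma C$, so that
\[
P^+=P\cup_\eta e^2 .
\]
The cells of $P$ have dimensions $0,4,6,\dots$. The $4$-cell is attached by the image under $J$ of a generator of $\pi_3SU$, which is a generator $\nu$ of $\pi_3\Sph$.

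\begin{definition}
The \emph{cup product twists} are the elements of the ideal
\[
I^\cup_*=\ker\bigl(\OS_*\to\pi_*(\MS\wedge P)\bigr).
\]
\end{definition}

The name is justified by the following lemma.

\begin{lemma}\label{lem:cup}
Every element of $I_n^\cup$ has the form $[S^1\times X,\fs\cdot g^*\cB]-[S^1\times X,\fs]$, where $X$ is a closed string manifold and $g\colon S^1\times X\to SU$. The Dixmier--Douady class of $g^*\cB$ is the product of a generator of $H^1(S^1,\ZZ)$ with a class in $H^2(X,\ZZ)$. In particular $I^\cup_n\subset I_n$.
\end{lemma}

\begin{proof}
An element of $I^\cup_n$ is the transfer of a class $(X,E)-(X,\CC)$ in $\OS_{n-1}(\CP)$, where $E$ is a line bundle on $X$. Let $r_E, r_\CC\colon S^1\times X\to U$ be the two reflection maps, and let $\fs_0$ be the product string structure with the bounding circle. Up to sign the transfer is
\[
[S^1\times X,\fs_0\cdot r_E]-[S^1\times X,\fs_0\cdot r_\CC].
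\]
Take $\fs=\fs_0\cdot r_\CC$ and $g=r_\CC^{-1}r_E$. The map $g$ has determinant one. It represents the product of the generator of $K^1(S^1)$ with $E-1$, so the class of $g^*\cB$ is the product of a generator of $H^1(S^1,\ZZ)$ with $c_1(E)$.
\end{proof}

\subsection{Bordism and topological modular forms}\label{sec:facts}

We write $C\eta$ for the cofibre of $\eta$. A map between spectra equipped with maps from $\Sph$ is called \emph{unital} if it is compatible with them. We shall use the following facts about bordism.

\begin{enumerate}
\item[(B1)] The groups $\pi_*(MSU\wedge C\eta)$ vanish in odd degrees, $\pi_{4k+3}MSU=0$, and $\pi_*MSU[\frac12]$ is torsion free and concentrated in even degrees \cite{CF}.
\item[(B2)] An element of $\pi_n\Sph$ which vanishes in $\pi_nKO$ vanishes in $\pi_nMSU$ \cite{ABP1, CF}.
\item[(B3)] The homology $H_*(\BS,\ZZ[\frac12])$ is free and concentrated in even degrees. Indeed the integral homology of $BU\langle6\rangle$ has this property \cite{AHS}, and $\BS$ is a retract of $BU\langle6\rangle$ away from $2$.
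\end{enumerate}

The Witten genus $\Wit\colon\MS\xrightarrow{\sigma}\tmf\to KO[[q]]$ is a map of ring spectra which factors through $M\mathrm{Spin}$ \cite{AHR}. Rationally it is the genus with characteristic series $u/\Phi(u)$, where
\[
\Phi(u)=(e^{u/2}-e^{-u/2})\prod_{m\geq1}\frac{(1-q^me^u)(1-q^me^{-u})}{(1-q^m)^2}.
\]
Recall that $A_*$ is the kernel of $\pi_*\tmf\to\pi_*KO[[q]]$. The next three facts are needed only in Section \ref{sec:tmf}.

\begin{enumerate}
\item[(T1)] Each $A_n$ is finite, with torsion only at $2$ and $3$. The $2$-primary part of $A_*$ consists of the classes killed by a power of $c_4$. The $3$-primary part is generated as an ideal by classes of degrees $3$, $10$ and $27$ \cite{Bau, BR}.
\item[(T2)] If $n\not\equiv3\pmod{24}$, every class in $\pi_n\tmf$ which is killed by a power of $2$ and by a power of $c_4$ is in the image of $\pi_n\Sph$. This is due to Behrens, Mahowald and Quigley \cite{BMQ}.
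\item[(T3)] The map $\sigma$ is surjective on homotopy groups. At the prime $2$ there is a connective Thom spectrum $B$ of finite type, with $H_*(B,\FF)$ polynomial on generators of degrees $8$ and $12$, and a map $B\to\MS$ such that $\pi_*B\to\pi_*\tmf$ is already surjective. This is due to Devalapurkar \cite{Dev}.
\end{enumerate}

\section{Cup product twists}\label{sec:twists}

\subsection{Projective bundles}

Let $F$ be the universal bundle over $BSU(k)$ and put $T_k=BSU(k)^{F-k}$. The spectrum $MSU$ is the homotopy colimit of the $T_k$. The following construction is adapted from \cite{AFG}. In geometric terms it replaces a manifold carrying the bundle $F$ by the intersection of $k-1$ hyperplane sections in the projective bundle of $F$.

\begin{lemma}\label{lem:Psi}
For each $k\geq2$ there is a unital map $\Psi\colon T_k\to\MS\wedge P^+$.
\end{lemma}

\begin{proof}
Let $\pi\colon\mathbb P(F)\to BSU(k)$ be the projective bundle, with hyperplane bundle $L$, and put $u=c_1(L)$. The vertical tangent bundle is stably $F\otimes L-1$, and
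\[
(F-k)-(F\otimes L-1)=(F-k)(1-L)+(1-kL).
\]
The classes $F-k$ and $1-L$ lift to connective $K$-theory in degrees $4$ and $2$. Their product $V=(F-k)(1-L)$ therefore lifts to $BU\langle6\rangle$, and so has a string structure. We define $\Psi$ to be the composite
\[
T_k\longrightarrow\mathbb P(F)^{V+(1-kL)}\longrightarrow\MS\wedge(\CP)^{1-kL}\longrightarrow\MS\wedge(\CP)^{1-L}.
\]
The first map is the Pontryagin--Thom map of $\pi$. The second classifies the string bundle $V$ and the line bundle $L$. The third is the zero section of $(k-1)L$.

The bottom cohomology class of the target pulls back to $\pi_*(u^{k-1})=1$ times the Thom class of $T_k$. Since $\pi_0(\MS\wedge P^+)=\ZZ$ is detected in homology, $\Psi$ is unital.
\end{proof}

The failure of $\Psi$ to take values in $\MS\wedge P$ is measured by its composite with the collapse map $P^+\to\Sigma^2\CP_+\to\Sigma^2\Sph$. We denote this composite by
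\[
\rho\colon T_k\to\Sigma^2\MS .
\]

\begin{lemma}\label{lem:residue}
If $k$ is odd then $\Wit\circ\rho=0$ in $KO[[q]]^2(T_k)$.
\end{lemma}

\begin{proof}
We first show that it is enough to compute rationally. For $k$ odd the group $G=SU(k)$ has no irreducible representation of quaternionic type, and $KO^2(\mathrm{pt})=0$. Hence $KO^2_G(\mathrm{pt})$ is free abelian on the conjugate pairs of irreducible representations of complex type, and complexification embeds it in $K^2_G(\mathrm{pt})$. Completion is exact on finitely generated modules. So the Atiyah--Segal theorem \cite{AS} shows that $KO^2(BG)$ embeds in $K^2(BG)$, and hence in rational cohomology. The bundle $F$ is spin, so by the Thom isomorphism the same holds for $T_k$.

Let $z_1,\dots,z_k$ be the Chern roots of $F$, so that $\sum z_i=0$. The collapse map contributes one more factor of the Euler class $u$. Up to the Thom class and a power of the Bott class, the Chern character of $\Wit\circ\rho$ is therefore
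\begin{multline*}
\pi_*\left(u^k\prod_{i=1}^k\frac{u+z_i}{\Phi(u+z_i)}\cdot\frac{\Phi(u)}{u}\cdot\frac{\Phi(z_i)}{z_i}\right)\\
=\prod_{i=1}^k\frac{\Phi(z_i)}{z_i}\cdot\sum_{j=1}^k\operatorname*{Res}_{u=-z_j}\frac{\Phi(u)^k}{\prod_i\Phi(u+z_i)} .
\end{multline*}
It suffices to evaluate this for $q=e^{2\pi i\tau}$ in the unit disc and for small distinct complex numbers $z_i$ with sum zero. The function $\Phi$ has simple zeros on the lattice $2\pi i(\ZZ+\tau\ZZ)$ and no others. It satisfies
\[
\Phi(u+2\pi i)=-\Phi(u),\qquad \Phi(u+2\pi i\tau)=-q^{-1/2}e^{-u}\Phi(u).
\]
As $\sum z_i=0$, the quotient $\Phi(u)^k/\prod_i\Phi(u+z_i)$ is an elliptic function. The sum above runs over all its poles modulo the lattice, so it vanishes.
\end{proof}

\subsection{Two criteria}

For a ring spectrum $E$ we have the Hurewicz map $\OS_n\to E_n(\MS)$.

\begin{proposition}\label{prop:SU}
Suppose that $x\in\OS_n$ vanishes in $MSU_n(\MS)$. Then $x=t+\eta y$, where $t\in I^\cup_n$ and $y\in\OS_{n-1}$ satisfies $\Wit(y)=0$.
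\end{proposition}

\begin{proof}
The class $x$ vanishes in $\pi_n(\MS\wedge T_k)$ for some odd $k$. Let $\overline T_k$ be the cofibre of $\Sph\to T_k$. Then $x$ is the boundary of a class $w\in\pi_{n+1}(\MS\wedge\overline T_k)$.

As $\Psi$ is unital, it extends to a map of cofibre sequences from $\Sph\to T_k\to\overline T_k$ to the smash product of \eqref{eq:cofibre} with $\MS$. Write
\[
\overline\Psi\colon\overline T_k\to\MS\wedge\Sigma^2\CP_+=(\MS\wedge\Sigma^2C)\vee\Sigma^2\MS
\]
for the third map, and $\bar\rho$ for its second component. We extend these maps $\MS$-linearly. Then $x$ is the boundary of $\overline\Psi(w)$. The first component of $\overline\Psi(w)$ contributes a class $t\in I_n^\cup$. The second contributes $\eta y$, with $y=\bar\rho(w)$.

The pullback of $\bar\rho$ to $T_k$ is $\rho$. Since $\pi_{-1}KO=0$, the map $KO[[q]]^2(\overline T_k)\to KO[[q]]^2(T_k)$ is injective. So $\Wit\circ\bar\rho=0$ by Lemma \ref{lem:residue}. As $\Wit$ is multiplicative it follows that $\Wit(y)=0$.
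\end{proof}

\begin{proposition}\label{prop:U}
Suppose that $x\in\OS_n$ vanishes in $MU_n(\MS)$. Then $2x\in I^\cup_n$.
\end{proposition}

\begin{proof}
The spectrum $MU$ has only even cells, so by (B1) there is a unital map $MU\to MSU\wedge C\eta$. Hence $x$ vanishes in $\pi_n(\MS\wedge T_k\wedge C\eta)$ for some $k$. By Lemma \ref{lem:Psi} it vanishes in $\pi_n(\MS\wedge P^+\wedge C\eta)$.

Now consider the cofibre sequence
\[
\Sigma C\eta\longrightarrow P\wedge C\eta\longrightarrow P^+\wedge C\eta .
\]
We have $\pi_1C\eta=0$, and $\pi_3C\eta=\ZZ/12$ is generated by $\nu$ on the bottom cell. The $4$-cell of $P$ kills this generator, so $\pi_1$ and $\pi_3$ of $P\wedge C\eta$ both vanish. The cells of $\Sigma C\eta$ have dimensions $1$ and $3$, so the first map is null. The second map therefore has a retraction.

It follows that $x$ vanishes in $\pi_n(\MS\wedge P\wedge C\eta)$. Its image in $\pi_n(\MS\wedge P)$ is then a multiple of $\eta$, and is killed by $2$.
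\end{proof}

\section{String bordism}\label{sec:bordism}

To apply Proposition \ref{prop:U} we need to understand the torsion in $MU_*(\MS)$. This is not immediate at the prime $2$, since the integral homology of $\BS$ has $2$-torsion.

\begin{proposition}\label{prop:torsion}
A torsion element of $MU_*(\MS)$ whose image in $H_*(MU\wedge\MS,\FF)$ vanishes is zero.
\end{proposition}

\begin{proof}
Away from $2$ there is no torsion, by (B3) and the Atiyah--Hirzebruch spectral sequence. At $2$ the spectrum $MU$ is a wedge of suspensions of $BP$, so we may work with $BP_*(\MS)$.

By the usual change of rings, the $E_2$-term of the Adams spectral sequence for $BP\wedge\MS$ is the homology of the complex
\begin{equation}\label{eq:complex}
C_0=H_*(\MS,\FF)[v_0,v_1,v_2,\dots],\qquad d=\sum_{i\geq0}v_iQ_i .
\end{equation}
Here $Q_i$ is the Milnor primitive, which lowers degree by $2^{i+1}-1$. The class $v_i$ has Adams filtration one and lies in the stem $2^{i+1}-2$. We prove in Appendix \ref{app} that
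\begin{equation}\label{eq:claim}
\parbox{0.8\textwidth}{\emph{in positive filtration the homology of $C_0$ lies in even stems, and multiplication by $v_0$ is injective on it.}}
\end{equation}

Consider a differential $d_r(a)=b$ on the first page which has a non-zero differential. If $b\neq 0$ then $b$ lies in an even stem, so $a$ lies in an odd stem. Then $v_0a=0$, because it has positive filtration. Hence $v_0b=0$, which contradicts \eqref{eq:claim}. So the spectral sequence collapses.

A non-zero class with trivial Hurewicz image is detected by some $b\neq0$ of positive filtration. All the $v_0^jb$ are non-zero, so the class has infinite order.
\end{proof}

We can now prove the first of our main results. Recall that $K_n$ is the kernel of $\OS_n\to\Omega_n^{\mathrm{Spin}}$.

\begin{theorem}\label{thm:bordism}
Let $M$ be a closed string $n$-manifold which bounds an oriented manifold. Then $2[M]$ is a cup product twist. In particular
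\[
2K_n\subset I^\cup_n\subset I_n\subset K_n .
\]
After inverting $2$, each of these groups is the torsion subgroup of $\OS_n[\frac12]$.
\end{theorem}

\begin{proof}
The Pontryagin numbers of $M$ vanish, and $\BS\to BSO$ is injective on rational homology. So $[M]$ is a torsion class. The Stiefel--Whitney numbers of $M$ vanish, and $H_*(\MS,\FF)\to H_*(MO,\FF)$ is injective \cite{Sto}. So the mod $2$ Hurewicz image of $[M]$ is zero.

By Proposition \ref{prop:torsion} the class $[M]$ vanishes in $MU_n(\MS)$. By Proposition \ref{prop:U} we have $2[M]\in I_n^\cup$. For the last statement, note that $K_n$ is a torsion group and that $\Omega_n^{\mathrm{Spin}}$ has no odd torsion.
\end{proof}

\begin{corollary}
Let $M_0$ and $M_1$ be closed string manifolds which are spin bordant. Then there are a closed string manifold $(N,\fs)$ and a map $g\colon N\to SU$ such that $[N,\fs]=2[M_0]$ and $[N,\fs\cdot g^*\cB]=2[M_1]$.
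\end{corollary}

\begin{proof}
By Theorem \ref{thm:bordism} and Lemma \ref{lem:cup} we can write
\[
2[M_1]-2[M_0]=[N',\fs'\cdot g'^*\cB]-[N',\fs'].
\]
Let $N$ be the disjoint union of two copies of $M_0$, the manifold $(N',\fs')$, and its inverse. Let $g$ be $g'$ on $N'$ and constant elsewhere.
\end{proof}

\section{Topological modular forms}\label{sec:tmf}

Theorem \ref{thm:bordism} says nothing about classes of order two, and much of $A_*$ consists of these. To reach them we use Proposition \ref{prop:SU}. Let $N_*\subset\OS_*$ be the kernel of the Hurewicz map to $MSU_*(\MS)$. It is an ideal.

\begin{lemma}\label{lem:lift}
We have $A_*\subset\sigma(N_*)$.
\end{lemma}

\begin{proof}
By (T1) it is enough to prove this after localising at $2$ and at $3$. The image $\sigma(N_*)$ is an ideal, because $\sigma$ is surjective.

At the prime $3$ we therefore need only lift the generators in degrees $3$, $10$ and $27$. These degrees are not divisible by four, so any lifts to $\OS_*$ are torsion classes. By (B1) and (B3) the group $MSU_*(\MS)$ has no $3$-torsion, so the lifts lie in $N_*$.

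At the prime $2$, let $a\in A_n$. Suppose first that $n\not\equiv3\pmod4$. By (T1) and (T2) the class $a$ is the image of some $x\in\pi_n\Sph$. The image of $x$ in $\pi_nKO$ is the constant term of the $q$-expansion of $a$, which is zero. By (B2) the class $x$ vanishes in $\pi_nMSU$, so its image in $\OS_n$ lies in $N_n$.

Suppose now that $n\equiv3\pmod4$. By (T3) the class $a$ is the image of some $x\in\pi_nB$. The homology of $B$ is free and lies in degrees divisible by four. By (B1) and the Atiyah--Hirzebruch spectral sequence we get $MSU_n(B)=0$. So again the image of $x$ in $\OS_n$ lies in $N_n$.
\end{proof}

\begin{theorem}\label{thm:tmf}
For every $n$ we have $\sigma(I_n^\cup)=\sigma(I_n)=A_n$. That is, an element of $\pi_n\tmf$ has the form
\[
\sigma(N,\fs\cdot\cG)-\sigma(N,\fs)
\]
if and only if its image in $\pi_nKO[[q]]$ is zero. In that case one can take $N=S^1\times X$, and $\cG$ a pullback of the basic bundle gerbe.
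\end{theorem}

\begin{proof}
The map $\Wit$ factors through spin bordism, so $\sigma(I_n^\cup)\subset\sigma(I_n)\subset A_n$. We prove that $A_n\subset\sigma(I^\cup_n)$ by induction on $n$, starting from $A_0=0$.

Let $a\in A_n$. By Lemma \ref{lem:lift} we have $a=\sigma(x)$ for some $x\in N_n$. By Proposition \ref{prop:SU} we can write $x=t+\eta y$, with $t\in I_n^\cup$ and $\sigma(y)\in A_{n-1}$. By induction $\sigma(y)=\sigma(t')$ for some $t'\in I^\cup_{n-1}$. Then $a=\sigma(t+\eta t')$, and $t+\eta t'\in I_n^\cup$ because $I_*^\cup$ is an ideal. The last assertion follows from Lemma \ref{lem:cup}.
\end{proof}

\begin{corollary}\label{cor:coset}
Let $M$ be a closed string $n$-manifold.
\begin{enumerate}
\item There is a closed spin manifold $N$, spin bordant to $M$, such that the values of $\sigma$ on the string structures of $N$ are exactly the elements of the coset $\sigma(M)+A_n$.
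\item Let $h$ be a homomorphism from $\pi_n\tmf$ to an abelian group. Then $h\circ\sigma$ is independent of the string structure on every closed spin $n$-manifold if and only if $h$ vanishes on $A_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For each element $a$ of the finite group $A_n$ choose $(N_a,\fs_a,\cG_a)$ as in Theorem \ref{thm:tmf}. Let $N$ be the disjoint union of $M$, the manifolds $(N_a,\fs_a)$, and their inverses. Twisting by $\cG_a$ on the component $N_a$ gives the value $\sigma(M)+a$. No other values occur, since $\sigma(I_n)\subset A_n$. This proves (1), and (2) restates the equality $\sigma(I_n)=A_n$.
\end{proof}

\begin{remark}
The map $\sigma$ is an isomorphism for $n\leq14$ \cite{Hil}, so Theorem \ref{thm:tmf} gives $I_n=K_n$ in that range. In general our two theorems show that $K_n/I_n$ is an elementary abelian $2$-group, generated by classes on which $\sigma$ vanishes. We do not know whether it is always zero.
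\end{remark}

\appendix

\section{The calculation behind Proposition \ref{prop:torsion}}\label{app}

Here we establish \eqref{eq:claim}. All homology has coefficients in $\FF$. We write $\alpha(m)$ for the number of ones in the binary expansion of $m$.

\subsection{The homology of $\MS$}

We use Witt vector generators, as in \cite{Bak}. The Thom isomorphism identifies the ring $H_*(MO)$ with $H_*(BO)=\FF[a_1,a_2,\dots]$, where the $a_i$ come from $\mathbb RP^\infty$. Put $f(t)=1+\sum a_it^i$. Let $E(t)=\exp(\sum_k t^{2^k}/2^k)$ be the Artin--Hasse series, reduced mod $2$. Define polynomial generators $x_m$ of degree $m$ by
\[
f(t)=\prod_{m\geq1}E(x_mt^m).
\]
Then $H_*(BO)$ is the tensor product, over odd $j$, of the Hopf subalgebras $\FF[x_j,x_{2j},x_{4j},\dots]$. Set $e(m)=2^{\max(0,\,4-\alpha(m))}$. We claim that
\begin{equation}\label{eq:H}
\mathsf H:=H_*(\MS)=\FF\bigl[x_m^{e(m)}\mid m\geq1\bigr]\subset H_*(MO).
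\end{equation}

By Stong \cite{Sto}, $H_*(\BS)$ is a Hopf subalgebra of $H_*(BO)$ with Poincar\'e series $\prod_{\alpha(i-1)\geq3}(1-t^i)^{-1}$. The algebra in \eqref{eq:H} is a Hopf subalgebra because $e(2m)=e(m)$. It has the same Poincar\'e series, because $\alpha(2^kj-1)=\alpha(j)+k-1$ for odd $j$. Finally, the graded Dieudonn\'e module \cite{Sch} of $H_*(BO)$ is cyclic in each degree, so a graded Hopf subalgebra is determined by its Poincar\'e series. This proves \eqref{eq:H}.

Define $s_n$ by $\sum s_nt^n=1+tf'(t)/f(t)$, and put $s_n=0$ for $n<0$. Then $s_0=1$, and $s_{2^kj}=x_j^{2^k}$ for odd $j>0$. In particular $s_{2n}=s_n^2$ for all $n$.

The operations $Q_i$ are derivations of $H_*(MO)$. Their action on $MO(1)=\mathbb RP^\infty$ gives $Q_i(tf)=t^{2^{i+1}}(tf)'$. Dividing by $tf$ and comparing the coefficients of $t^m$, we find
\begin{equation}\label{eq:d}
dx_m=\ell_m+\sum_{k\geq1,\ 2^k\mid m}x_{m/2^k}^{2^k-1}\,dx_{m/2^k},
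\qquad\text{where}\quad \ell_m=\sum_{i\geq0}v_i\,s_{m+1-2^{i+1}} .
\end{equation}
The cross terms cancel in the following sum, so we also have
\begin{equation}\label{eq:square}
\ell_m^2=\sum_{i\geq0}v_i\,\ell_{2m+1-2^{i+1}} .
\end{equation}
Note that $\ell_n=0$ for $n<0$.

Let $\cD=\{m\mid\alpha(m)\geq4\}$. Its least element is $15$ and its least even element is $30$. Let $Z\subset\mathsf H$ be the subalgebra generated by the $x_m^{e(m)}$ for $m\notin\cD$ and the $x_m^2$ for $m\in\cD$. Its elements are squares in $H_*(MO)$, so they are cycles of even degree.

Suppose that $m\in\cD$ and that $n=m+1-2^{i+1}$ is positive. Then $\alpha(n-1)\geq\alpha(m)-1\geq3$. It follows that
\begin{equation}\label{eq:index}
n\in\cD\ \text{ if $m$ is even},\qquad s_n\in Z\ \text{ if $m$ is odd}.
\end{equation}
So for odd $j\in\cD$ the boundary $dx_j=\ell_j$ lies in $Z[v_0,v_1,\dots]$.

For $l\geq0$ put
\[
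C_l=C_0/(v_0,\dots,v_{l-1}),\qquad R_l=Z[v_l,v_{l+1},\dots]\big/(\ell_j\mid j\in\cD\text{ odd}).
\]
There are natural ring maps $\phi_l\colon R_l\to H(C_l)$. We write $H^r(C_l)$ and $R_l^r$ for the parts of degree $r$ in the $v_i$, so that $r$ is the Adams filtration.

\subsection{Localised homology}

\begin{lemma}\label{lem:local}
For $l=0,1,2$ the map $\phi_l$ becomes an isomorphism after inverting $v_l$.
\end{lemma}

\begin{proof}
Put $c=2^{l+1}-1\leq7$ and $S=\FF[v_l^{\pm1},v_{l+1},\dots]$. For even $m\in\cD$ write $y_m=dx_m$. We have $m/2<m-c$, so \eqref{eq:d} gives
\[
y_m=v_l\,x_{m-c}+(\text{a polynomial in generators of smaller index}),
\]
and $m-c\in\cD$ by \eqref{eq:index}.

We may therefore replace each $x_{m-c}$ by $y_m$ among the polynomial generators of $\mathsf H\otimes S$. In the same way we may replace $x_{m-c}^2$ by $y_m^2$ among those of $Z\otimes S$. Let
\[
\cD'=\{j\in\cD\text{ odd}\mid j+c\notin\cD\}.
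\]
Then $\mathsf H\otimes S$ is free over $Z\otimes S$ on the square-free monomials in the elements $x_m$ and $y_m$, for even $m\in\cD$, and $x_j$, for $j\in\cD'$.

As a complex it is the tensor product over $Z\otimes S$ of the free modules with bases
\[
\{1,x_j\}\qquad\text{and}\qquad\{1,\ x_m,\ y_m,\ x_my_m\}.
\]
In the second of these, $x_m$ and $y_m$ span a contractible summand, and $d(x_my_m)=y_m^2$. So $v_l^{-1}C_l$ is chain equivalent to the Koszul complex over $Z\otimes S$ of the elements
\begin{equation}\label{eq:sequence}
\ell_j\quad(j\in\cD'),\qquad y_m^2\quad(m\in\cD\text{ even}).
\end{equation}

Order the monomials in the $x_n$ by degree, and then lexicographically with larger indices dominant. The leading terms of the elements \eqref{eq:sequence} are $v_ls_{j-c}$ and $v_l^2x_{m-c}^2$. Each is a unit of $S$ times a positive power of a single variable $x_o$ with $o$ odd.

We claim that no variable $x_o$ occurs twice. The only indices which can give rise to $x_o$ are $j_k=2^ko+c$ for $k\geq0$. The even index $j_0$ does so when $j_0\in\cD$. For $k\geq1$ the index $j_k$ does so when $j_k\in\cD'$. Now $j_{k+1}+c=2j_k$. So if $j_k\in\cD$, then $2j_k$ is an even element of $\cD$, and $j_{k+1}\in\cD\setminus\cD'$ by \eqref{eq:index}. Hence only the first $j_k$ which lies in $\cD$ can contribute. This proves the claim.

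Filter the Koszul complex by the monomial order. The associated graded complex is the Koszul complex of powers of distinct variables, which has homology only in Koszul degree zero. So $v_l^{-1}H(C_l)$ is the quotient of $Z\otimes S$ by the elements \eqref{eq:sequence}.

It remains to see that these elements generate the same ideal as the $\ell_j$ for all odd $j\in\cD$. Each such $\ell_j$ is a boundary, so it lies in the ideal generated by \eqref{eq:sequence}. Conversely, let $m\in\cD$ be even. By \eqref{eq:square} and \eqref{eq:index}, $\ell_m^2$ lies in the ideal generated by the $\ell_j$. Squaring \eqref{eq:d} and using induction on $m$ shows that $y_m^2$ does too.
\end{proof}

\begin{lemma}\label{lem:three}
We have $H^r(C_3)=0$ for $r\geq1$.
\end{lemma}

\begin{proof}
For $i\geq3$ the index $2^{i+1}-1$ lies in $\cD$, and
\begin{equation}\label{eq:eliminate}
dx_{2^{i+1}-1}=\ell_{2^{i+1}-1}=v_i+\sum_{h<i}v_h\,s_{2^{i+1}-2^{h+1}},
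\end{equation}
with all the coefficients in $Z$. Taking $Z$-linear combinations of these generators we find $\tau_i\in\mathsf H$ with $Q_h\tau_i=\delta_{hi}$ for all $h,i\geq3$.

Any $b\in\mathsf H$ can be written as $(b+\tau_iQ_ib)+\tau_iQ_ib$, where $b+\tau_iQ_ib$ and $Q_ib$ are killed by $Q_i$. Applying this for each $i$ in turn shows that $\mathsf H$ is free over $\mathsf H'=\bigcap_{i\geq3}\ker Q_i$ on the square-free monomials in the $\tau_i$. So $C_3$ is the tensor product of $\mathsf H'$ with the Koszul complex of $v_3,v_4,\dots$. Its homology is $\mathsf H'$, in filtration zero.
\end{proof}

\subsection{Removing the localisation}

For each $l$ there is a long exact sequence
\begin{equation}\label{eq:les}
H^r(C_l)\to H^r(C_{l+1})\to H^r(C_l)\xrightarrow{\ v_l\ }H^{r+1}(C_l)\to H^{r+1}(C_{l+1}).
\end{equation}
If $\phi_{l+1}$ is surjective in filtration $r$, then so is the first map, and $v_l$ is injective on $H^r(C_l)$. We now work down from $l=2$.

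\smallskip
\emph{The map $\phi_2$ is bijective in positive filtration.} By Lemma \ref{lem:three} and \eqref{eq:les}, the map $v_2\colon H^r(C_2)\to H^{r+1}(C_2)$ is bijective for $r\geq1$. In $R_2$ the relations \eqref{eq:eliminate} express $v_3,v_4,\dots$ as $Z$-multiples of $v_2$. The remaining relations are linear in the $v_i$, so $R_2=Z[v_2]/(v_2\mathfrak a)$ for some ideal $\mathfrak a\subset Z$. Hence $v_2\colon R_2^r\to R_2^{r+1}$ is also bijective for $r\geq1$. The assertion now follows from Lemma \ref{lem:local}.

\smallskip
\emph{The map $\phi_1$ is surjective in positive filtration.} By the previous step $v_1$ is injective on $H^r(C_1)$ for $r\geq1$. Let $b\in H^r(C_1)$ with $r\geq1$. By Lemma \ref{lem:local} we have $v_1^kb=\phi_1(z)$ for some $k\geq0$ and some $z\in R_1^{r+k}$. Suppose that $k\geq1$. Then the image of $z$ in $R_2=R_1/v_1$ is killed by $\phi_2$, so it is zero by the previous step. Thus $z=v_1z'$, and cancelling $v_1$ gives $v_1^{k-1}b=\phi_1(z')$. Repeating this argument we reach $k=0$.

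\smallskip
It follows that $v_0$ is injective on $H^r(C_0)$ for all $r\geq1$. These groups therefore embed in $v_0^{-1}H(C_0)$. By Lemma \ref{lem:local} the latter is $v_0^{-1}R_0$, which lies in even stems. This proves \eqref{eq:claim}. \qed

\end{document}
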